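\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\defect}{def}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Free Subsets of Free Groups and Random Non-Commutative Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Best and Lubotzky showed that two natural measures on free groups do not give
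good random codes, because a sample of linear size is a free basis of a proper
subgroup. We prove a freeness theorem for \emph{every} probability measure on a
free group. If no coset of a cyclic subgroup has mass greater than $\kappa$,
then $o(\kappa^{-1/2})$ independent samples form a free basis once a vanishing
fraction of them is deleted. The exponent $1/2$ is optimal, and nothing is
assumed about the lengths of the words or of the relations. In particular,
a finite subset $A$ of a free group with at most $t$ elements in each such coset
contains a free subset of size $\lfloor c\sqrt{|A|/t}\rfloor$. We deduce that
measures on the free groups $F_k$ can form a Gilbert--Varshamov family only if
a fixed proportion of their mass lies in $O(k^2)$ cosets of cyclic subgroups,
and we show that $k^2$ is best possible. We also find that the number of samples
needed to extract a robust set from the universal Hadamard code is of order
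$2^{k/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Following Chapman, Dinur, and Lubotzky \cite{CDL}, call an $n$-tuple in a group
$G$ \emph{$\delta$-robust} if every subtuple with more than $(1-\delta)n$
entries generates $G$. A $\delta$-robust tuple in $(\bbZ/2)^k$ lists the
columns of a generator matrix of a binary code of rate $k/n$ and normalized
distance at least $\delta$. With $H_2$ denoting binary entropy, the classical
theorem on random codes then reads as follows.

\begin{theorem}[Gilbert--Varshamov bound \cite{Gilbert,Varshamov}]
\label{thm:GV}
If $0<\delta<1/2$ and $0<\rho<1-H_2(\delta)$, then $\lceil k/\rho\rceil$
independent uniform elements of $(\bbZ/2)^k$ form a $\delta$-robust tuple with
probability tending to $1$ as $k\to\infty$.
\end{theorem}

A robust tuple in the free group $F_k=\langle x_1,\ldots,x_k\rangle$ projects to
a robust tuple in every $k$-generated group, and is called a \emph{universal
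code}. Good universal codes exist.

\begin{theorem}[{\cite[Theorem~1.8]{CDL}}]
\label{thm:CDL}
There are absolute constants $\delta_0>0$ and $C_0>1$ such that every $F_k$
contains a $\delta_0$-robust tuple with at most $C_0k$ entries.
\end{theorem}

The codes in Theorem~\ref{thm:CDL} come from a layered construction with
expanders. Best and Lubotzky \cite{BL} asked whether independent sampling could
be used instead, as in Theorem~\ref{thm:GV}.

\begin{definition}[GV family \cite{BL}]
Let $\mu_k$ be a probability measure on $F_k$, and let $0<\delta,\rho<1$. The
family $(F_k,\mu_k)_{k\geq1}$ is \emph{$(\delta,\rho)$-GV} if
$\lceil k/\rho\rceil$ independent $\mu_k$-distributed elements form a
$\delta$-robust tuple with probability bounded away from zero for large $k$.
It is \emph{GV} if this holds for some $\delta$ and $\rho$.
\end{definition}

For finite groups with the uniform measure, they characterized the
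corresponding property by the growth of maximal subgroups. For free groups they
treated two measures. One is uniform on the universal Hadamard code
\[
\cH_k=\{x_S:S\subseteq\{1,\ldots,k\}\},
\qquad
x_{\{i_1<\cdots<i_r\}}=x_{i_1}\cdots x_{i_r},
\]
and the other is uniform on a ball of radius at least $7$. Neither is GV. In
both cases a typical sample has little cancellation, so it is a free basis of a
subgroup whose rank exceeds $k$.

The purpose of this paper is to treat arbitrary measures. For these,
cancellation can be as large as possible. For example, let $u_i$ and $v_i$ be
the prefixes of length $i$ of two fixed infinite words, and sample the elements
$u_iv_i^{-1}$. Every word of the sample except the longest can then be
cancelled completely, from its two ends, by the others. Our main result shows
that samples are nevertheless essentially free, unless the measure is
concentrated on cosets of cyclic subgroups. We state it first, and then return
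to codes.

\subsection{Free subsets of free groups}

A tuple or a set is \emph{free} if its entries form a free basis of the
subgroup that they generate. The \emph{defect} $\defect(w_1,\ldots,w_n)$ is the
least number of entries whose deletion leaves a free tuple. A \emph{cyclic
coset} is a coset of a cyclic, possibly trivial, subgroup. For a probability
measure $\mu$, put
\[
\kappa(\mu):=\sup\{\mu(Y):Y\text{ is a cyclic coset}\}.
\]
Three elements of one cyclic coset are never free, so some control of
$\kappa(\mu)$ is necessary. It is also sufficient.

\begin{theorem}[Freeness of random samples]
\label{thm:main}
There is an absolute constant $C\geq1$ with the following property. Let $\mu$ be
a probability measure on a countable free group $F$, and let $w_1,\ldots,w_n$ be
independent $\mu$-distributed elements.
\begin{enumerate}
\item For every $0<\eta\leq1$ there is a union $E$ of at most $C\eta^{-2}$
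cyclic cosets, depending only on $\mu$ and $\eta$, such that the subtuple of
entries outside $E$ has expected defect at most $Cn^2\eta$.
\item We have
\[
\bbE\,\defect(w_1,\ldots,w_n)\leq Cn\bigl(n^2\kappa(\mu)\bigr)^{1/3}.
\]
In particular, the whole tuple is free with probability at least
$1-C(n^5\kappa(\mu))^{1/3}$.
\end{enumerate}
\end{theorem}

Thus the expected defect is $o(n)$ as long as $n=o(\kappa(\mu)^{-1/2})$. The
theorem yields a quantitative Tits alternative for subsets.

\begin{corollary}[Free subsets]
\label{cor:subsets}
There are absolute constants $c,C'>0$ such that the following hold in every
countable free group.
\begin{enumerate}
\item A finite set $A$ with at most $t$ elements in each cyclic coset contains a
free subset of size $\lfloor c\sqrt{|A|/t}\rfloor$.
\item A set, finite or infinite, with no free subset of size $s\geq2$ is covered
by at most $C's^2\log s$ cyclic cosets.
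\end{enumerate}
\end{corollary}

Example~\ref{ex:sharp} shows that part (1) is optimal up to the value of $c$,
and that part (2) is optimal up to the logarithm. Hence the range
$n=o(\kappa(\mu)^{-1/2})$ cannot be extended.

Freeness of random tuples is well known for particular distributions. These
include uniform words \cite{AO,Jitsukawa}, random walks \cite{GMO,Aoun}, and the
prefix-heavy distributions of Bassino, Nicaud, and Weil \cite{BNW}, whose central
tree property is the tool used in \cite{BL}. The closest result for arbitrary
sets that we know is due to Breuillard and Jacob\'e de Naurois
\cite[Proposition~4]{BJ}. They proved that if every $s$ elements of a set satisfy
a relation \emph{of length at most $L$}, then the set is covered by
$2(2s)^{3L}L^3$ cyclic cosets. Corollary~\ref{cor:subsets}(2) removes the
dependence on $L$. This is essential for our application, since a tuple may
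generate $F_k$ only by means of very long words. Cyclic subgroups are also the
obstruction in the product theorems of Razborov \cite{Razborov} and Safin
\cite{Safin}. Like them, we rely on the periodicity of a word that overlaps
itself.

\subsection{Random universal codes}

A robust tuple of rate less than $1$ is far from free. Theorem~\ref{thm:main}
therefore restricts every random model for universal codes.

\begin{theorem}[GV families of free groups]
\label{thm:codes}
\leavevmode
\begin{enumerate}
\item Suppose that $(F_k,\mu_k)_{k\geq1}$ is $(\delta,\rho)$-GV, and put
$\theta=\min\{\delta,1-\rho\}$. Then there is a constant $K$ such that, for all
large $k$, some union of at most $Kk^2$ cyclic cosets has $\mu_k$-mass at least
$\theta/2$. In particular,
\[
\liminf_{k\to\infty}k^2\kappa(\mu_k)>0.
\]
\item There is a GV family $(F_k,\mu_k)_{k\geq1}$ with
$\kappa(\mu_k)=O(k^{-2})$.
\end{enumerate}
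\end{theorem}

Good random universal codes thus exist, but only for measures with a large part
in quadratically many cyclic cosets. In particular, the uniform measure in
Theorem~\ref{thm:GV} has no GV lift to $F_k$, however long and however carefully
chosen the lifted words may be. For the Hadamard code, whose random subsets are
the subject of \cite[Problem~7.1]{CDL}, we can determine the required sample
size. Linear size was ruled out in \cite{BL}.

\begin{theorem}[Lifts of the uniform measure]
\label{thm:hadamard}
\leavevmode
\begin{enumerate}
\item Fix $0<\delta,\rho<1$, and let $\mu_k$ be any measure on $F_k$ whose image
in $(\bbZ/2)^k$ is the uniform probability measure. If
$k/\rho\leq n=o(2^{k/2})$, then $n$ independent samples are $\delta$-robust with
probability tending to $0$.
\item If $n\geq128\cdot2^{k/2}$, then $n$ independent uniform elements of $\cH_k$
are $\frac16$-robust with probability tending to $1$.
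\end{enumerate}
\end{theorem}

Some questions remain open here. The condition in Theorem~\ref{thm:codes}(1) is
necessary, and optimal as a condition on $\kappa$, but it is not a
characterization. We do not decide whether deterministic universal codes attain
the Gilbert--Varshamov bound, as asked in \cite{CDL}. Finally,
Theorem~\ref{thm:main} gives freeness with no deletions only for
$n=o(\kappa(\mu)^{-1/5})$, and we do not expect that exponent to be optimal.

The paper is organized as follows. Section~\ref{sec:prelim} contains the facts
about trees and periodic words that we need. In Section~\ref{sec:free} we
construct ping-pong sets adapted to an arbitrary measure, and prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:subsets}. Section~\ref{sec:codes}
proves Theorem~\ref{thm:codes}. Section~\ref{sec:examples} treats the Hadamard
code, balls, random walks, and the example showing sharpness.

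\section{Preliminaries}
\label{sec:prelim}

Let $F$ be a nontrivial countable free group with a fixed basis. Its Cayley tree
$T$ has vertex set $F$ and an edge labelled $x$ from $v$ to $vx$ for each basis
element $x$. The group acts freely on $T$ by left multiplication, preserving
labels. We identify subtrees with their vertex sets. We write $[u,v]$ for the
geodesic segment from $u$ to $v$, and $\hull(V)$ for the smallest subtree
containing $V$. In this section and the next, all implied constants are
absolute.

We use the classical ping-pong lemma in the following form.

\begin{lemma}[Ping-pong]
\label{lem:pingpong}
Let $w_1,\ldots,w_n\in F\setminus\{1\}$, and let $Z_1,\ldots,Z_n\subseteq F$ be
pairwise disjoint. Suppose that for all $i$, all $j\neq0$, and all $v\in F$, at
least one of $v$ and $w_i^jv$ lies in $Z_i$. Then $(w_1,\ldots,w_n)$ is free.
\end{lemma}

\begin{proof}
We may assume that $n\geq2$. The sets $Z_i$ are nonempty, and
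$w_i^jZ_l\subseteq Z_i$ whenever $l\neq i$ and $j\neq0$. A nontrivial word in $n$
letters is conjugate to a reduced word that begins and ends with nonzero powers
of the same letter, say the $i$th. Evaluated at $(w_1,\ldots,w_n)$, this word
maps $Z_l$ into $Z_i$ for $l\neq i$, so its value is not $1$.
\end{proof}

The sets $Z_i$ will be assembled from pieces of the following kind.

\begin{definition}[Markings]
A \emph{marking} is a finite nonempty set $V\subseteq T$ that contains every
vertex of degree at least $3$ in $\hull(V)$. Its elements are \emph{marks}. Its
\emph{cells} are the connected components of $T\setminus V$. Its \emph{links} are
the segments that join two distinct marks and contain no other mark.
\end{definition}

A marking $V$ has $|V|-1$ links, and their interior vertices have degree $2$ in
$\hull(V)$. At most two edges of $T$ leave any cell. Indeed, three such edges
would end at three distinct marks whose median lies in the cell. Every finite
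nonempty set $U$ is contained in a marking of size at most $2|U|$, obtained by
adding the branch vertices of $\hull(U)$.

\begin{lemma}[Light cells]
\label{lem:marking}
Let $\lambda$ be a finite measure on $T$, let $V_0$ be a marking, and let
$\eta>0$. There is a marking $V\supseteq V_0$ with
$|V|\leq2(|V_0|+\lambda(T)/\eta)$, all of whose cells have mass at most $\eta$.
\end{lemma}

\begin{proof}
Root the tree, and regard each vertex as a descendant of itself. As long as the
remaining part of $T$ has mass greater than $\eta$, choose a deepest vertex $u$
whose remaining descendants have mass greater than $\eta$. Such a vertex exists
because the mass beyond depth $d$ tends to $0$. Record $u$ and remove its
descendants. At most $\lambda(T)/\eta$ vertices are recorded.

Consider a component of the complement of the recorded vertices. It lies either
in the part remaining at the end, or among the descendants of a child of a
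recorded vertex $u$ that were still present when $u$ was chosen. In both cases
its mass is at most $\eta$. Now add $V_0$ and extend the resulting set to a
marking.
\end{proof}

The next two lemmas are the source of the cyclic cosets. Recall that, by the
theorem of Fine and Wilf \cite{FW}, a word of length at least $p+d$ with periods
$p$ and $d$ also has period $\gcd(p,d)$.

\begin{lemma}[Periodicity]
\label{lem:period}
Let $\sigma$ be an oriented segment of length $\ell\geq1$ with initial vertex
$a$. Let $\gamma$ be an oriented segment, and let $I\subseteq\gamma$ have
diameter at most $\ell/2$. The elements $h\in F$ that map $\sigma$ into $\gamma$,
preserving orientation and with $ha\in I$, lie in one cyclic coset.
\end{lemma}

\begin{proof}
Let $u$ be the word read along $\sigma$, let $p$ be its least period, and let $r$
be its prefix of length $p$. Among the elements in question, let $h_0$ be the one
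for which $h_0a$ comes first on $\gamma$. For any other such element $h$, the
distance $d$ from $h_0a$ to $ha$ satisfies $0<d\leq\ell/2$. The word $u$ occurs
on $\gamma$ at both positions, so $d$ is a period of $u$. Since $p+d\leq\ell$, it
follows that $p$ divides $d$. Therefore $ha=h_0ar^{d/p}$, and
$h\in h_0\langle ara^{-1}\rangle$.
\end{proof}

\begin{lemma}[Crossing a mark]
\label{lem:crossing}
Let $V$ be a marking and let $\sigma$ be a segment of positive length. The set
\[
\{h\in F:h\sigma\subseteq\hull(V)\text{ and }h\sigma\cap V\neq\varnothing\}
\]
is covered by $10|V|$ cyclic cosets.
\end{lemma}

\begin{proof}
Let $L$ be the length of $\sigma$, and put $\ell=\lceil L/2\rceil$. Root
$\hull(V)$ at a mark $o$, drawn at the top. For $h$ in the given set, the highest
vertex of $h\sigma$ divides it into two descending segments, one of which has
length at least $\ell$. The lower end of that segment is $ha$, where $a$ is an
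endpoint of $\sigma$. Let $\sigma'$ be the subsegment of $\sigma$ of length
$\ell$ starting at $a$, and let $y$ be a nearest mark at or below $ha$. Then $h$
maps $\sigma'$ into $[y,o]$, preserving orientation.

There are at most $2|V|$ pairs $(a,y)$, so it suffices to cover the elements
belonging to one pair by five cyclic cosets. At most one element satisfies
$ha=y$. For the others, $ha$ is an interior vertex of the link $[y,y']$, where
$y'$ is the first mark above $y$. The segment $h\sigma$ leaves $ha$ upwards,
stays in $\hull(V)$, and contains a mark. It must therefore contain $y'$. Hence
$ha$ lies below $y'$ at distance at most $L\leq2\ell$. Divide this part of
$[y,o]$ into four sets of diameter at most $\ell/2$, and apply
Lemma~\ref{lem:period} to each.
\end{proof}

We shall also need to pass from powers to roots. The argument is that of
\cite[Corollary~3]{BJ}, with the exponent allowed to vary. It uses the theorem of
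Lyndon and Sch\"utzenberger \cite{LS}: if $a^pb^q=c^r$ in a free group and
$p,q,r\geq2$, then $a$, $b$, and $c$ lie in a common cyclic subgroup.

\begin{lemma}[Roots]
\label{lem:roots}
For every cyclic coset $Y$, the set
$\{w\in F:w^j\in Y\text{ for some }j\geq1\}$ is covered by three cyclic cosets.
\end{lemma}

\begin{proof}
Enlarging $Y$, we may assume that $Y=g\langle c\rangle$ with $\langle c\rangle$
maximal cyclic. Thus $\langle c\rangle$ is the centralizer of each of its
nontrivial elements. If $g\in\langle c\rangle$, the whole set lies in
$\langle c\rangle$. Suppose that $g\notin\langle c\rangle$. The exponent $j=1$
contributes $Y$ itself.

If $w^j=gc^m$ and $z^{i}=gc^{m'}$ with $i,j\geq2$ and $|m-m'|\geq2$, then
$w^{-j}z^i=c^{m'-m}$. The Lyndon--Sch\"utzenberger theorem gives
$w\in\langle c\rangle$, and hence $g\in\langle c\rangle$, a contradiction. So at
most two elements of $Y$ are proper powers. Each is nontrivial, and its roots lie
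in its centralizer, which is cyclic.
\end{proof}

\section{Free Subsets of Free Groups}
\label{sec:free}

We want to attach to most elements $w$ a set $Z(w)$ as in
Lemma~\ref{lem:pingpong}, in such a way that the sets attached to two independent
samples rarely meet. Half-trees do not suffice for this. We use bounded unions
of light cells instead.

The main step concerns a single element $h$, without its powers. One member of
each pair $(v,hv)$ has to be covered. A cell around $h$ takes care of the
vertices $v$ near $1$. Where $hv$ leaves this cell, we switch sides and use a
cell around $v$. Where $v$ leaves that cell, we switch back, and so on. Each
round has its own marking, chosen to make the new cells light. We show that five
rounds are enough, unless $h$ carries a whole link across a mark.

\begin{proposition}[Covering the pairs $(v,hv)$]
\label{prop:pairs}
Let $\nu$ be a measure on $F$ of total mass at most $1$, and let $0<\eta\leq1$.
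There are a union $E\ni1$ of $O(\eta^{-2})$ cyclic cosets and, for each
$h\notin E$, a set $Z(h)\subseteq F$ such that:
\begin{enumerate}
\item $Z(h)$ is a union of at most $31$ subtrees, each left by at most two edges
of $T$;
\item for every $v\in F$, at least one of $v$ and $hv$ lies in $Z(h)$;
\item for every $v\in F$, we have $\nu\{h\notin E:v\in Z(h)\}\leq5\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h_i=h$ for odd $i$ and $h_i=h^{-1}$ for even $i$. We construct markings
$V_0\subseteq V_1\subseteq\cdots\subseteq V_5$ and, for every $h\in F$, sets
$Q_i(h)\subseteq V_i$ with $|Q_i(h)|\leq2^i$. Start with $V_0=Q_0(h)=\{1\}$.
Given the data at stage $i-1$, put
\[
P_i(h):=h_iQ_{i-1}(h).
\]
The measure
\[
\lambda_i(X):=\sum_{h\in F}\nu(h)\,|P_i(h)\cap X|
\]
has total mass at most $2^{i-1}$. By Lemma~\ref{lem:marking}, there is a marking
$V_i\supseteq V_{i-1}$ whose cells have $\lambda_i$-mass at most $\eta$, with
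$|V_i|\leq2(|V_{i-1}|+2^{i-1}/\eta)$. Let $Z_i(h)$ be the union of the cells of
$V_i$ that meet $P_i(h)$, and let $Q_i(h)$ be the set of marks of $V_i$ adjacent
to these cells. There are at most $2^{i-1}$ such cells, so $|Q_i(h)|\leq2^i$.
This completes the construction, and $|V_5|=O(\eta^{-1})$.

Put $Z(h):=Z_1(h)\cup\cdots\cup Z_5(h)$. Then (1) holds. A vertex $v$ lies in
$Z_i(h)$ only if it lies in a cell of $V_i$ that meets $P_i(h)$. The elements $h$
with this property have $\nu$-mass at most $\eta$, which gives (3).

Let $E$ be a union of cyclic cosets that contains
\begin{itemize}
\item[(a)] the set $V_5V_5^{-1}$, and
\item[(b)] every $h$ such that $h\sigma\subseteq\hull(V_5)$ and
$h\sigma\cap V_5\neq\varnothing$ for some link $\sigma$ of $V_4$.
\end{itemize}
By Lemma~\ref{lem:crossing}, $|V_5|^2+10|V_4||V_5|=O(\eta^{-2})$ cosets suffice.
The set in (a) contains $1$ and is closed under inversion. Consequently,
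\begin{equation}
\label{eq:notmark}
P_i(h)\cap V_i=\varnothing
\qquad(h\notin E,\ 1\leq i\leq5).
\end{equation}

It remains to prove (2). Suppose that $h\notin E$ and that neither $v$ nor $hv$
lies in $Z(h)$. Let $\gamma(t)$, $0\leq t\leq|v|$, be the vertices of the
geodesic from $1$ to $v$. Put $\gamma_i=\gamma$ for even $i$ and
$\gamma_i=h\gamma$ for odd $i$, so that $\gamma_i=h_i\gamma_{i-1}$. We claim that
there are times $0=t_0<t_1<\cdots<t_5$ such that, for $1\leq i\leq5$,
\begin{equation}
\label{eq:times}
\gamma_i(t_i)\in Q_i(h),
\qquad
\gamma_i(t)\notin V_i\quad\text{for }t_{i-1}\leq t<t_i.
\end{equation}
Indeed, $\gamma_0(t_0)\in Q_0(h)$. If $\gamma_{i-1}(t_{i-1})\in Q_{i-1}(h)$, then
$\gamma_i(t_{i-1})\in P_i(h)$. By \eqref{eq:notmark}, this vertex lies in a cell
of $V_i$, and that cell is contained in $Z(h)$. The path $\gamma_i$ ends at $v$
or $hv$, so it must leave the cell. Let $t_i>t_{i-1}$ be the first time it does.
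Then \eqref{eq:times} holds.

We have $\gamma(t_2)\in V_2\subseteq V_4$ and $\gamma(t_4)\in V_4$. Let $t'$ be
the last time before $t_4$ at which $\gamma$ is in $V_4$. Applying
\eqref{eq:times} with $i=4$, we obtain
\[
t_1<t_2\leq t'<t_3<t_4<t_5.
\]
The segment $\sigma=[\gamma(t'),\gamma(t_4)]$ is a link of $V_4$. Its translate
$h\sigma$ lies in $[h\gamma(t_1),h\gamma(t_5)]$, whose endpoints belong to $V_5$.
It also contains $h\gamma(t_3)\in V_3\subseteq V_5$. Thus $h$ satisfies (b),
contrary to $h\notin E$.
\end{proof}

Ping-pong requires the same property for all powers of $w$. Once the pairs
$(v,wv)$ are covered, only boundedly many powers still need attention, and a
second application of Proposition~\ref{prop:pairs} deals with those.

\begin{proposition}[Ping-pong sets for an arbitrary measure]
\label{prop:powers}
Let $\mu$ be a probability measure on $F$, and let $0<\eta\leq1$. There are a
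union $E\ni1$ of $O(\eta^{-2})$ cyclic cosets and, for each $w\notin E$, a set
$Z(w)\subseteq F$ such that:
\begin{enumerate}
\item $Z(w)$ is a union of $O(1)$ subtrees;
\item for every $v\in F$ and $j\neq0$, at least one of $v$ and $w^jv$ lies in
$Z(w)$;
\item for every $v\in F$, we have $\mu\{w\notin E:v\in Z(w)\}=O(\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:pairs} to $\mu$, and denote the resulting sets by
$E'$ and $Z'(w)$. For $w\notin E'$, put
\[
W:=F\setminus Z'(w),
\qquad
J(w):=\{j\geq1:w^jW\cap W\neq\varnothing\}.
\]
We first show that $|J(w)|\leq m$, where $m:=2\cdot63^2$.

At most $62$ edges leave $Z'(w)$, so $W$ has at most $63$ connected components.
Moreover, $wW\cap W=\varnothing$. Since $w\neq1$, it translates its axis by some
$\ell\geq1$. Identify the axis with $\bbZ$ so that the nearest-point projection
$\pi$ onto it satisfies $\pi(wv)=\pi(v)+\ell$. For a component $U$ of $W$, the
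set $\pi(U)$ is an interval, and this interval is contained in $U$ if it has more
than one vertex. It therefore has diameter less than $\ell$. If $U$ and $U'$ are
components and $w^jU\cap U'\neq\varnothing$, then $j\ell\in\pi(U')-\pi(U)$. This
set has diameter less than $2\ell$, so each pair $(U,U')$ accounts for at most
two values of $j$. This proves the bound.

The measure
\[
\nu(X):=\frac1m\sum_{w\notin E'}\mu(w)\,\#\{j\in J(w):w^j\in X\}
\]
has total mass at most $1$. Apply Proposition~\ref{prop:pairs} to $\nu$,
obtaining $E''$ and $Z''(h)$. By Lemma~\ref{lem:roots}, there is a union $E$ of
$O(\eta^{-2})$ cyclic cosets that contains $E'$ and every $w$ with a positive
power in $E''$. For $w\notin E$, define
\[
Z(w):=Z'(w)\cup\bigcup_{j\in J(w)}Z''(w^j).
\]
This is a union of at most $31(m+1)$ subtrees, so (1) holds. The mass in (3) is
at most
\[
5\eta+m\,\nu\{h\notin E'':v\in Z''(h)\}\leq5(m+1)\eta.
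\]
For (2), we may exchange $v$ and $w^jv$ and so assume that $j>0$. If neither
vertex lies in $Z'(w)$, then $j\in J(w)$, and one of them lies in $Z''(w^j)$.
\end{proof}

Property (3) concerns one fixed vertex. Property (1) allows us to convert it into
a bound on the probability that two sets meet anywhere.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $Z(w)$ from Proposition~\ref{prop:powers}, and say that $w$ and $w'$
\emph{conflict} if both lie outside $E$ and $Z(w)\cap Z(w')\neq\varnothing$. Root
$T$ at $1$. If two subtrees meet, then the highest vertex of one of them lies in
the other. Hence, in a conflict, either $Z(w')$ contains the highest vertex of
one of the $O(1)$ subtrees forming $Z(w)$, or the same holds with $w$ and $w'$
exchanged. Conditioning on one of the two elements and using (3), we find that
two independent samples conflict with probability $O(\eta)$.

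The expected number of conflicting pairs among $w_1,\ldots,w_n$ is therefore
$O(n^2\eta)$. Discard the entries in $E$, and delete one entry from each
conflicting pair. By Lemma~\ref{lem:pingpong}, the remaining tuple is free. This
proves the first assertion.

Since $\mu(E)=O(\kappa(\mu)\eta^{-2})$, it follows that
\[
\bbE\,\defect(w_1,\ldots,w_n)=O\bigl(n\kappa(\mu)\eta^{-2}+n^2\eta\bigr).
\]
Taking $\eta=(\kappa(\mu)/n)^{1/3}$ gives the stated bound. A tuple that is not
free has defect at least $1$, so the last assertion follows from Markov's
inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subsets}]
For (1), let $\mu$ be uniform on $A$, so that $\kappa(\mu)\leq t/|A|$. Put
$c=\frac12(2C)^{-3/2}$ and $n=\lfloor2c\sqrt{|A|/t}\rfloor$. By
Theorem~\ref{thm:main}, some $n$-tuple in $A$ has defect at most $n/2$. The
entries of a free tuple are distinct, so $A$ has a free subset of size
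$\lceil n/2\rceil\geq\lfloor c\sqrt{|A|/t}\rfloor$.

For (2), let $\Omega$ be the given set, and call a coset of a maximal cyclic
subgroup a \emph{line}. Two distinct lines share at most one point. Put
$K=\lceil s^2/c^2\rceil$. By (1),
\begin{equation}
\label{eq:line}
\text{every finite nonempty }A\subseteq\Omega
\text{ has at least }|A|/K\text{ points on some line.}
\end{equation}
Choose lines one at a time, for as long as some line contains at least $3K$
points of $\Omega$ that are not yet covered. If this continued for $3K$ steps,
then taking $3K$ new points at each step would give a set of $9K^2$ points with
at most $6K$ on any line, contrary to \eqref{eq:line}. So the process stops
earlier. Each line now has fewer than $3K$ uncovered points, and \eqref{eq:line}
shows that at most $3K^2$ points are uncovered in all. By \eqref{eq:line} again,
we can repeatedly cover a $1/K$ fraction of what remains with one line. This ends
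after $O(K\log K)=O(s^2\log s)$ further steps.
\end{proof}

\section{Random Universal Codes}
\label{sec:codes}

The connection with codes is a comparison of ranks.

\begin{lemma}
\label{lem:robust}
Let $0<\delta,\rho<1$ and $\theta=\min\{\delta,1-\rho\}$. A $\delta$-robust
$n$-tuple in $F_k$ with $n\geq k/\rho$ has defect at least $\theta n$.
\end{lemma}

\begin{proof}
Otherwise it has a free subtuple with more than $(1-\theta)n$ entries. By
robustness this subtuple generates $F_k$, so it is a basis. But
$(1-\theta)n\geq\rho n\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}(1)]
Put $n=\lceil k/\rho\rceil$. Choose $0<p\leq1$ such that, for all large $k$, a
sample of size $n$ is $\delta$-robust with probability at least $p$. Apply
Theorem~\ref{thm:main}(1) with $\eta=\theta p/(8Cn)$. The resulting set $E$ is a
union of at most $Kk^2$ cyclic cosets, where $K$ depends only on $\delta$,
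$\rho$, and $p$.

Let $Y$ be the number of entries in $E$, and let $X$ be the defect of the tuple
of remaining entries. By Lemma~\ref{lem:robust}, $X+Y\geq\theta n$ with
probability at least $p$. Markov's inequality gives
$\bbP[X\geq\theta n/4]\leq p/2$, and hence
\[
\bbP[Y\geq3\theta n/4]\geq p/2.
\]
If $\mu_k(E)<\theta/2$, Chebyshev's inequality bounds the left side by
$4/(\theta^2n)$. This is impossible for large $k$.
\end{proof}

For the positive results we label the vertices $\alpha$ of a graph by group
elements $a_\alpha$, and associate $a_\alpha a_\beta^{-1}$ with the edge
$(\alpha,\beta)$. Products along paths telescope. Thus the subgroup generated by
a collection of edges contains $a_\alpha a_\beta^{-1}$ whenever $\alpha$ and
$\beta$ lie in the same component. Large components are supplied by a standard
estimate. An edge \emph{crosses} a set of vertices if it has exactly one endpoint
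in that set.

\begin{lemma}[Random cuts]
\label{lem:cuts}
Let $\xi>0$, and take $n\geq16m/\xi$ independent, identically distributed edges
on $m$ vertices. With probability at least $1-(2e^{-2})^m$, every set of vertices
that a random edge crosses with probability at least $\xi$ is crossed by at least
$\xi n/2$ of the sampled edges.
\end{lemma}

\begin{proof}
By the Chernoff bound \cite[Theorem~4.5]{MU}, the conclusion fails for a given
set with probability at most $e^{-\xi n/8}\leq e^{-2m}$. There are $2^m$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}(2)]
Let $k\geq2$, and let $(v_1,\ldots,v_N)$ be a $\delta_0$-robust tuple in $F_k$ as
in Theorem~\ref{thm:CDL}. Then $k\leq N\leq C_0k$, and we may assume that
$\delta_0\leq1/2$. For elements $g_1,\ldots,g_N$ to be chosen below, label the
$2N$ vertices $(i,\varepsilon)$, where $1\leq i\leq N$ and
$\varepsilon\in\{0,1\}$, by
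\[
a_{(i,\varepsilon)}:=v_i^{\varepsilon}g_i.
\]
Choose an edge $((i,\varepsilon),(j,\varepsilon'))$ uniformly subject to
$i\neq j$, and let $\mu_k$ be the law of the associated group element.

We first choose the $g_i$. The vectors $e_i-e_j\in\bbR^N$, $i\neq j$, lie on a
sphere, so no three of them are collinear. A generic rational projection,
followed by scaling, gives points $p_1,\ldots,p_N\in\bbZ^2\subseteq\bbZ^k$ whose
$N(N-1)$ differences $p_i-p_j$ are distinct, with no three collinear. Let $g_i$
have abelianization $Lp_i$, where $L$ is a large integer. An edge with index pair
$(i,j)$ then has abelianization $L(p_i-p_j)$, up to a vector bounded
independently of $L$. A cyclic coset maps into an affine line. For large $L$, it
therefore contains edges from at most two index pairs, and
\[
\kappa(\mu_k)\leq\frac{2}{N(N-1)}=O(k^{-2}).
\]

We now show that the family is $(\delta,\rho)$-GV with $\delta=\delta_0/4$ and
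$\rho=\delta_0/(64C_0)$. Call a set of vertices \emph{balanced} if both it and
its complement have at least $\delta_0N$ elements. Each vertex on the smaller
side has at least $N-1$ possible partners on the larger side. A balanced set is
thus crossed with probability at least
\[
\frac{2\delta_0N(N-1)}{4N(N-1)}=\frac{\delta_0}{2}.
\]
Apply Lemma~\ref{lem:cuts} with $m=2N$, $\xi=\delta_0/2$, and
$n=\lceil k/\rho\rceil$. With probability tending to $1$, every balanced set is
crossed by at least $\delta n$ sampled edges.

On this event, delete any collection of fewer than $\delta n$ edges. No union of
components of the remaining graph is balanced. If all components had fewer than
$\delta_0N$ vertices, some union of them would have size in
$[\delta_0N,2\delta_0N)$ and would be balanced. So some component has at least
$\delta_0N$ vertices, and it must then miss fewer than $\delta_0N$. It contains
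both $(i,0)$ and $(i,1)$ for more than $(1-\delta_0)N$ indices $i$. For each such
$i$, the subgroup generated by the remaining edges contains
$a_{(i,1)}a_{(i,0)}^{-1}=v_i$. This subgroup is therefore $F_k$.
\end{proof}

\section{Examples}
\label{sec:examples}

We begin with the Hadamard code. The pairing of $S$ with $S\cup\{i\}$ in the
second part of the proof comes from \cite{CDL}.

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
A cyclic coset has at most two images in $(\bbZ/2)^k$, so in part (1) we have
$\kappa(\mu_k)\leq2^{1-k}$. By Theorem~\ref{thm:main}(2), the expected defect is
$o(n)$. The assertion follows from Lemma~\ref{lem:robust} and Markov's
inequality.

For part (2), put $r=\lfloor k/2\rfloor$. Consider the complete bipartite graph
whose left vertices are the sets $S\subseteq\{1,\ldots,r\}$, labelled $x_S$, and
whose right vertices are the sets $S'\subseteq\{r+1,\ldots,k\}$, labelled
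$x_{S'}^{-1}$. It has at most $3\cdot2^{k/2}$ vertices, and a uniform edge gives
a uniform element of $\cH_k$. If a set contains a fraction $a$ of the left
vertices and a fraction $b$ of the right vertices, give it \emph{weight} $a+b$.
A set of weight in $[1/2,3/2]$ is crossed with probability
\[
a+b-2ab\geq(a+b)-\tfrac12(a+b)^2\geq\tfrac38.
\]
By Lemma~\ref{lem:cuts}, with probability tending to $1$ every such set is
crossed by at least $3n/16>n/6$ sampled edges.

On this event, delete fewer than $n/6$ edges, and let $H$ be the subgroup
generated by the rest. No union of components has weight in $[1/2,3/2]$, so some
component has weight greater than $3/2$. It contains more than half of each side.
For every $i\leq r$, it therefore contains a pair of left vertices $S$ and
$S\cup\{i\}$ with $i\notin S$. Then $H$ contains $x_{S\cup\{i\}}x_S^{-1}$, which
is a conjugate of $x_i$ by a word in $x_1,\ldots,x_{i-1}$. By induction,
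$x_1,\ldots,x_r\in H$. It follows that $x_{S'}\in H$ for every right vertex $S'$
of the component, and the same pairing gives $x_{r+1},\ldots,x_k\in H$.
\end{proof}

Theorem~\ref{thm:codes} also disposes of the usual metric models, with no
restriction on their parameters.

\begin{example}[Balls and random walks]
Let $R_k\geq0$ be any sequence of integers. Let $\mu_k$ be either the uniform
measure on the ball of radius $R_k$ in $F_k$ for every $k$, or the law of simple
random walk after $R_k$ steps for every $k$. Then $(F_k,\mu_k)_{k\geq1}$ is not
GV.

If $R_k\leq4$ for infinitely many $k$, then along these $k$ the proper subgroup
$\langle x_2,\ldots,x_k\rangle$ has mass $1-O(1/k)$, which rules out the GV
property. Suppose that $R_k\geq5$ for all large $k$. The elements of a coset
$g\langle c\rangle$ with $c\neq1$ have distinct projections onto the axis of
$gcg^{-1}$. At most $2R+1$ of them therefore lie in the ball of radius $R$. Each
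atom of $\mu_k$ is at most $(2k-1)^{-R_k}$ in the first model. In the second it
is at most $(2/k)^{R_k/2}$, since the transition operator has norm
$\sqrt{2k-1}/k$ \cite{Kesten}. In both cases $k^2\kappa(\mu_k)\to0$, and
Theorem~\ref{thm:codes}(1) applies.
\end{example}

Our last example shows that the square root in Theorem~\ref{thm:main} and
Corollary~\ref{cor:subsets} cannot be improved.

\begin{example}[Sharpness]
\label{ex:sharp}
Let $N,t\geq2$. In the free group with basis $x,g_1,\ldots,g_N$, put
\[
A:=\{g_ix^ag_j^{-1}:i\neq j,\ 1\leq a\leq t\},
\qquad
|A|=tN(N-1).
\]
In the abelianization, these elements become the distinct vectors
$e_i-e_j+ae_0$. A line parallel to $e_0$ contains at most $t$ of them. Any other
line contains at most two, because the vectors $e_i-e_j$ lie on a sphere. So $A$
has at most $t$ elements in each cyclic coset.

Regard a subset $B\subseteq A$ as a multigraph on $\{1,\ldots,N\}$. In each
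component choose a spanning tree and a base vertex $i$. The subgroup generated by
the edges of that component is generated by the tree edges together with the
products along closed walks at $i$. These products lie in
$g_i\langle x\rangle g_i^{-1}$, so they generate a cyclic group. Hence
$\langle B\rangle$ has rank at most $N$, and every free subset of $A$ has size at
most
\[
N\leq\sqrt{2|A|/t}.
\]
This matches Corollary~\ref{cor:subsets}(1). Taking $N=s-1$ gives a set with no
free subset of size $s$ that needs at least $(s-1)(s-2)$ cyclic cosets to cover
it. Finally, the uniform measure $\mu$ on $A$ has $\kappa(\mu)=1/(N(N-1))$, and
every $n$-tuple in $A$ with $n\geq2N$ has defect at least $n/2$.
\end{example}

\end{document}
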